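\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[K\"ahler-Einstein Szeg\H{o} metrics]
{On strongly pseudoconvex boundaries \\ with a K\"ahler-Einstein Szeg\H{o} metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


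\begin{document}

\begin{abstract}
We prove that the Szeg\H{o} metric of a compact strongly pseudoconvex boundary is K\"ahler-Einstein only for the standard sphere.
The boundary measure and the line bundle of coefficients are arbitrary, and the Stein filling may be singular.
We also show that constant scalar curvature is not sufficient in any dimension $n \ge 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega \subset \C^n$ be a bounded strongly pseudoconvex domain with smooth boundary, where $n \ge 2$.
By \cite{CY80}, $\Omega$ has a complete K\"ahler-Einstein metric.
The reproducing kernels of $\Omega$ give other complete K\"ahler metrics, and Cheng \cite{Che79} asked when the one given by the Bergman kernel is Einstein.
The answer is known for domains in $\C^n$, and a part of it extends to Stein spaces.

\begin{thm}[{\cite{FW97}, \cite{NS06}, \cite{HX21}}]
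\label{cheng}
If the Bergman metric of $\Omega$ is K\"ahler-Einstein, then $\Omega$ is biholomorphic to the unit ball.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{HL23}}]
\label{huang_li}
Let $\Omega$ be a Stein space with compact smooth strongly pseudoconvex boundary.
If the Bergman metric on the regular locus of $\Omega$ is K\"ahler-Einstein, then $\partial\Omega$ is spherical, that is, locally CR equivalent to the unit sphere.
\end{thm}

The subject of this paper is Cheng's problem for the Szeg\H{o} kernel.
This kernel depends on a measure on the boundary, so the problem contains an arbitrary function: can some choice of measure make the metric Einstein?
We also allow coefficients in a line bundle.
This is necessary on Stein spaces, where the biholomorphically invariant Szeg\H{o} kernel is defined on sections of the $\frac{n}{n+1}$-th power of the canonical bundle.

\begin{defn}
\label{szego_def}
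Let $X$ be a complex manifold of dimension $n \ge 2$, and let $\Omega \Subset X$ be a strongly pseudoconvex domain with smooth connected boundary $M$.
Let $L$ be a holomorphic line bundle on $X$ with a smooth Hermitian metric, and let $d\sigma$ be a smooth positive measure on $M$.

The \textit{Hardy space} $H^2 \subset L^2(M,L)$ consists of the square integrable CR sections of $L|_M$.
They extend holomorphically to a fixed collar of $M$ in $\Omega$.
For an orthonormal basis $\{F_j\}$ of $H^2$ and a local holomorphic frame $e$ of $L$, put
$$
S := \sum_j |F_j/e|^2, \qquad \omega := \sqrt{-1}\,\partial\dbar \log S.
$$
The form $\omega$ does not depend on $e$ and is positive near $M$.
We call it the \textit{Szeg\H{o} metric} of $(M,L,d\sigma)$.
\end{defn}

Write $\B$ for the unit ball of $\C^n$, $\mS$ for its boundary, and $d\sigma_0$ for the rotation invariant probability measure on $\mS$.
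Our main theorem answers the question above.

\begin{thm}
\label{main}
In the setting of Definition \ref{szego_def}, the following conditions are equivalent.
\begin{enumerate}
\item The Szeg\H{o} metric is K\"ahler-Einstein near $M$.
\item There are a CR diffeomorphism $\phi : \mS \to M$ and a nowhere vanishing CR section $e$ of $\phi^*L$ such that $|e|^2 \phi^* d\sigma = d\sigma_0$.
\end{enumerate}
\end{thm}

Since $X$ need not be Stein, the theorem applies to resolutions of singular spaces.

\begin{cor}[A characterization of the ball]
\label{stein}
Let $\Omega$ be a relatively compact domain with smooth strongly pseudoconvex boundary in a normal Stein space of dimension $n \ge 2$.
Let $L$ be a coherent sheaf of rank one on this space which is invertible near $\partial\Omega$.
If the Szeg\H{o} metric is K\"ahler-Einstein near $\partial\Omega$ for some smooth Hermitian metric and some smooth positive measure, then $\Omega$ is biholomorphic to $\B$.
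\end{cor}

In particular, if a smoothly bounded strongly pseudoconvex domain in $\C^n$ is not biholomorphic to $\B$, then no multiple of its Cheng-Yau metric is the Szeg\H{o} metric of a smooth positive measure.
This includes the classical Szeg\H{o} kernel, which is defined by the Euclidean surface measure.

For the Bergman metric of a bounded strongly pseudoconvex domain in $\C^n$, constant scalar curvature already implies the Einstein condition (see \cite{EG26}).
The next examples show that the hypothesis of Theorem \ref{main} cannot be weakened in this way.

\begin{prop}[= Subsection \ref{ball_bundle}]
\label{cscK}
Let $n \ge 2$ and $k \ge 1$ be integers with $(n,k) \neq (2,1)$.
Let $M$ be the unit sphere bundle of $\mO_{\mP^1}(-k)^{\oplus (n-1)}$, and let $L$ be the pull-back of $\mO_{\mP^1}(k(n-1)-1)$.
For the homogeneous metric and measure, the Szeg\H{o} metric has constant scalar curvature and is not Einstein.
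If $n \ge 3$, then $M$ is not spherical.
\end{prop}

Let us describe the related literature.
Barrett and Lee \cite{BL14} introduced the Szeg\H{o} metric of Fefferman's invariant measure.
Bhatnagar and Fan \cite{BF26} studied Cheng's problem for this measure on domains in $\C^n$, and we claim no novelty in that case.
For the Bergman kernel, the problem on singular Stein spaces was posed by Huang and Xiao \cite{HX20}; see \cite{GS26} for recent progress.
We do not know an earlier treatment of the Szeg\H{o} kernel on singular spaces, or of Cheng's problem for arbitrary measures.

The first step of our proof shows that $M$ is spherical.
It follows the method of \cite{FW97}, \cite{HX21} and \cite{HL23}, with the expansion of the Szeg\H{o} kernel from \cite{HKN93}.
For a domain in $\C^n$, one can then use the uniqueness of the complete K\"ahler-Einstein metric.
This is not available on the regular locus of a singular space, and we argue on the boundary instead.
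We continue the kernel meromorphically to the exterior of a spherical chart.
If $M$ is not the sphere, then two polar divisors of the continued kernel meet.
The Monge-Amp\`ere equation cannot hold near their intersection.

\section{Preliminaries}

We write $\langle z,w\rangle = \sum z_j \overline{w_j}$.
For $0<t<1$, put
$$
W_t := \{\zeta \in \mS \mid \re \zeta_1 > t\}, \qquad V_t := \{ z \in \B \mid \re z_1 > t\}.
$$
A \textit{cap} is the image of some $W_t$ under a unitary map, and its \textit{filling} is the image of $V_t$.
The filling of $\mS$ is $\B$.

A \textit{chart} or a \textit{frame} at $p \in M$ is holomorphic on the inner side of $M$ near $p$, and smooth and nondegenerate up to $M$.
By Lewy's extension theorem, local CR diffeomorphisms to $\mS$ give charts, and nowhere vanishing smooth CR sections give frames.
In a chart, Fefferman's operator is
$$
J(u) := (-1)^n \det \begin{pmatrix} u & u_{\bar j} \\ u_i & u_{i \bar j} \end{pmatrix} = u^{n+1} \det\bigl( (-\log u)_{i \bar j}\bigr).
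$$
Let $r$ be a defining function which is positive in $\Omega$, and let $dA$ be the Euclidean surface measure.
\textit{Fefferman's measure} $d\sigma_F$ is the constant multiple of $J(r)^{1/(n+1)} |dr|^{-1} dA$ normalized so that $d\sigma_F = d\sigma_0$ for the ball.

We begin with the analytic facts that we use.

\begin{thm}[{\cite{Koh86}, \cite{BS76}; see also \cite[Appendix]{BG81}}]
\label{szego_facts}
In the setting of Definition \ref{szego_def}, the following hold.
\begin{enumerate}
\item The operator $\dbar_b$ on $L^2(M,L)$ has closed range.
\item Fix a chart and a frame $e$ at $p \in M$, and put $d\mu := |e|^2 d\sigma$.
Near $p$, we have
$$
S = a r^{-n} + b \log r, \qquad a|_M = J(r)^{\frac{n}{n+1}} \frac{d\sigma_F}{d\mu},
$$
where $a$ and $b$ are smooth up to $M$.
Modulo functions smooth up to $M$, the germ of $S$ at $p$ depends only on the germs of $M$ and $d\mu$.
\end{enumerate}
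\end{thm}

These results are usually stated for functions.
Their proofs rest on the $\dbar$-Neumann problem and on microlocal constructions, and they are unchanged for a line bundle which is holomorphic on $X$.
Let $\Pi : L^2(M,L) \to H^2$ be the orthogonal projection.
By (1), there is an $L^2$-bounded operator $G$ such that
\begin{equation}
\label{kohn}
\Pi v = v - G \dbar_b v
\end{equation}
for every smooth section $v$.

By \cite{Fef76}, we can choose $r$ with $J(r) = 1 + O(r^{n+1})$.
For such an $r$ and a smooth function $\eta$, the computation in \cite{Fef76} gives
\begin{equation}
\label{linearization}
J\bigl(r(1+\eta r^2)\bigr) = 1 + 3(n-1)\eta r^2 + O(r^3).
\end{equation}

\begin{thm}[{\cite{HKN93}; see also \cite{Gra87}, \cite{HK97}}]
\label{invariant}
In Theorem \ref{szego_facts} (2), suppose that $d\mu = d\sigma_F$ and $J(r) = 1+O(r^{n+1})$ near $p$.
\begin{enumerate}
\item If $n \ge 3$, then $a = 1 + c_n \|\mathrm{CM}\|^2 r^2 + O(r^3)$.
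Here $\mathrm{CM}$ is the Chern-Moser tensor and $c_n$ depends only on $n$.
\item If $n=2$ and $b$ vanishes to infinite order along $M$ near $p$, then $M$ is spherical near $p$.
\end{enumerate}
\end{thm}

We check in Subsection \ref{quadric} that $c_n \neq 0$.
For $n \ge 3$, the vanishing of $\mathrm{CM}$ means that $M$ is spherical \cite{CM74}.

Next, we collect some facts on the sphere.
A CR diffeomorphism between connected open subsets of $\mS$ is the restriction of an element of $PU(n,1)$ \cite{Ale74}.
Hence a spherical CR manifold $M$ is real analytic, CR local diffeomorphisms from open subsets of $\mS$ to $M$ are real analytic, and the universal cover of $M$ has a developing map to $\mS$.
By the Cartan decomposition, every sequence in $PU(n,1)$ has a subsequence $\{f_l\}$ that either converges or has the following property:
there are $p^+, p^- \in \mS$ such that
\begin{equation}
\label{north_south}
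f_l \to p^+ \text{ on } \mS \setminus \{p^-\}, \qquad f_l^{-1} \to p^- \text{ on } \mS \setminus \{p^+\}
\end{equation}
locally uniformly.

The following local Cauchy formula is an instance of the Cauchy-Fantappi\`e homotopy formula.
Put $s_z(\zeta) := (1 - \langle \zeta, z\rangle)^{-n}$.
Let $0<t<t'<1$, and let $\chi$ be a smooth real function with compact support in $W_t$ such that $\chi = 1$ on $\overline{W_{t'}}$.
Define
\begin{equation}
\label{domain_D}
\begin{split}
\mathcal{C} &:= \{\zeta \in \overline{\B} \mid \re \zeta_1 \le t'\}, \\
\mathcal{D} &:= \{ z \in \C^n \mid \re z_1 > t', \ \langle \zeta, z \rangle \neq 1 \text{ for all } \zeta \in \mathcal{C}\}.
\end{split}
\end{equation}
The open set $\mathcal{D}$ satisfies $\mathcal{D} \cap \B = V_{t'}$, but it is not contained in $\B$.

\begin{lem}
\label{cauchy}
Every CR function $f \in L^2_{\rm loc}(W_t)$ has a holomorphic extension to $V_t$, which depends continuously on $f$.
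Moreover, there are smooth functions $k_z$ supported in $\supp d\chi$ and depending holomorphically on $z \in \mathcal{D}$ such that
\begin{equation}
\label{cauchy_formula}
f(z) = \int_{W_t} f \,(\chi \overline{s_z} + k_z) \, d\sigma_0 \qquad (z \in V_{t'}).
\end{equation}
\end{lem}

\begin{proof}
For $z \in \mathcal{D}$, the forms
$$
\alpha := \frac{1}{2\pi\sqrt{-1}} \frac{\sum \overline{\zeta_j} d\zeta_j}{\sum \overline{\zeta_j}(\zeta_j - z_j)}, \qquad
\beta := \frac{1}{2\pi\sqrt{-1}} \frac{d\zeta_1}{\zeta_1 - z_1}
$$
are smooth near $\mathcal{C} \cap \mS$ and holomorphic in $z$.
Contraction with the nonzero vector $\sum (\zeta_j - z_j)\partial/\partial \zeta_j$ kills $\alpha - \beta$ and $\dbar \alpha$.
Hence the $(n,n-1)$-form $(\alpha - \beta) \wedge (\dbar\alpha)^{n-1}$ is zero, and $\Lambda := \beta \wedge \alpha \wedge (\dbar \alpha)^{n-2}$ satisfies
$$
d\Lambda = -\alpha \wedge (\dbar \alpha)^{n-1}.
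$$
The restriction of $\alpha \wedge (\dbar \alpha)^{n-1}$ to $\mS$ is $\overline{s_z} d\sigma_0$.
Define $k_z$ by $k_z d\sigma_0 = -d\chi \wedge \Lambda$ on $\mS$.
If $f$ is a polynomial and $z \in V_{t'}$, then Stokes' theorem gives
$$
\int_{\mS} (1-\chi) f \overline{s_z} \, d\sigma_0 = \int_{\mS} f k_z \, d\sigma_0.
$$
Thus (\ref{cauchy_formula}) follows from the Cauchy formula of the ball.

A smooth CR function on a cap extends holomorphically to the filling, continuously up to the cap \cite[Section 18.1]{Rud80}.
Since the filling is convex, the extension is a uniform limit of polynomials on the closure of any smaller filling.
So (\ref{cauchy_formula}) holds for smooth CR functions.
Finally, convolution on $U(n)$ approximates a CR function in $L^2_{\rm loc}(W_t)$ by smooth CR functions on smaller caps.
By (\ref{cauchy_formula}), their extensions converge locally uniformly.
Since $t'$ is arbitrary, the lemma follows.
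\end{proof}

We close this section with a lemma from linear algebra.

\begin{lem}
\label{pencil}
Let $n \ge 2$ and $\gamma, A \in U(n,1)$, where $\gamma$ is not a scalar.
If $Ax \in \C x + \C \gamma x$ for general $x \in \C^{n+1}$, then $A \in \C I + \C\gamma$.
\end{lem}

\begin{proof}
Suppose that $I, \gamma, A$ are linearly independent, and let $\mP^2$ be the projective plane that they span.
A general $x$ lies in the kernel of exactly one element of $\mP^2$.
This gives a nonconstant rational map $\C^{n+1} \dashrightarrow \mP^2$.
Let $Y$ be the closure of its image and put $d := \dim Y$.
The fibers have dimension at least $n+1-d$, so every element of $Y$ has rank at most $d$.
Since $I$ has rank at least three, we have $d=1$.
The curve $Y$ meets the line through $I$ and $\gamma$.
Hence $\gamma - \lambda$ has rank one for some $\lambda \in \C$.
Let $\C v$ be its image.

Now $Ax \in \C x + \C v$ for general $x$.
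The projection $\C^{n+1} \to \C^{n+1}/\C v$ has rank at least two, so there is a constant $\mu \neq 0$ such that $A - \mu$ has image in $\C v$.
Let $v^{\perp}$ be the orthogonal hyperplane for the Hermitian form of signature $(n,1)$.
Taking adjoints, we find that $A = \overline{\mu}^{-1}$ on $v^{\perp}$.
Since $v^{\perp} \not\subset \C v$, this forces $\overline{\mu}^{-1} = \mu$.
Thus $A - \mu$ vanishes on $v^{\perp}$.
The same argument applies to $\gamma - \lambda$.
Therefore $A - \mu$ is a multiple of $\gamma - \lambda$, which is a contradiction.
\end{proof}

\section{Proofs}

We use homogeneous coordinates for kernels on the ball.
For $w, z \in \C^n$ and $x_0, y_0 \in \C^*$, let $x := x_0\,{}^t(1,w)$ be a column vector and let $y := y_0 (1, -\overline{z})$ be a row vector.
A function $K(w,z)$ which is holomorphic in $(w, \overline{z})$ is identified with the function $(x_0y_0)^{-n} K(w,z)$ of $(x,y)$.
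For example, $s_z(w)$ becomes $(yx)^{-n}$.
We consider the equation
\begin{equation}
\label{MA}
\left( \det \frac{\partial^2 U}{\partial y_i \partial x_j} \right)^n = 1, \qquad U := K^{-1/n}.
\end{equation}
The left-hand side does not depend on the branch of $U$, and it is a meromorphic function.
On the diagonal $w=z$, the determinant is $J(K^{-1/n})$.

\begin{prop}
\label{spherical}
Assume that the Szeg\H{o} metric is K\"ahler-Einstein near $M$.
\begin{enumerate}
\item $M$ is spherical.
\item Let $W$ be a cap or $\mS$, let $V$ be its filling, and let $\phi : W \to M$ be a CR local diffeomorphism.
Then $\phi^*L$ has a CR frame $e$ with $|e|^2 \phi^* d\sigma = d\sigma_0$.
If $f_j$ is the holomorphic extension of $\phi^*F_j/e$ to $V$, then
$$
S_{\phi}(w,z) := \sum_j f_j(w) \overline{f_j(z)}
$$
satisfies $($\ref{MA}$)$ on $V \times V$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a chart and a frame $e$ at $p \in M$, and put $u := S^{-1/n}$.
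By Theorem \ref{szego_facts}, $u = r(a + b r^n \log r)^{-1/n}$ is a defining function of class $C^2$, and
\begin{equation}
\label{boundary_J}
J(u)|_M = \left( \frac{d\mu}{d\sigma_F} \right)^{\frac{n+1}{n}}.
\end{equation}
If $\mathrm{Ric}(\omega) = \lambda \omega$, then $\log J(u) - (n+1+n\lambda) \log u$ is pluriharmonic.
There are small analytic discs in $\Omega$ with boundary in $M$ near $p$.
A harmonic function on such a disc cannot tend to $+\infty$, or to $-\infty$, along the whole boundary.
Hence $n+1+n\lambda = 0$, and $\log J(u)$ is pluriharmonic.
Its boundary values are smooth by (\ref{boundary_J}), so it is locally the real part of a holomorphic function which is smooth up to $M$.
Replacing $e$ by $\exp(h) e$ multiplies $J(u)$ by $|\exp(h)|^{2(n+1)/n}$.
Thus, in any chart, we can choose $e$ so that
\begin{equation}
\label{normalized}
J(u) = 1, \qquad d\mu = d\sigma_F.
\end{equation}

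Suppose that $n \ge 3$.
Theorem \ref{invariant} (1) gives
$$
u = r \left( 1 - \frac{c_n}{n} \|\mathrm{CM}\|^2 r^2 + O(r^3 \log r) \right),
$$
and this expansion may be differentiated.
As in (\ref{linearization}), we obtain
$$
J(u) = 1 - \frac{3(n-1)}{n} c_n \|\mathrm{CM}\|^2 r^2 + O(r^3 \log r).
$$
Since $c_n \neq 0$, it follows that $\mathrm{CM} = 0$.

Suppose that $n=2$.
We use the argument of \cite{FW97}.
The equation $J(u)=1$ implies $J(S)^2 = 16 S^9$.
After multiplication by a power of $r$, both sides are polynomials in $\log r$ with smooth coefficients.
The left-hand side has degree at most six.
Comparing the coefficients of $(\log r)^9$, we see that $b^9$, and hence $b$, vanishes to infinite order along $M$.
So $M$ is spherical by Theorem \ref{invariant} (2).
This proves (1).

For (2), we apply (\ref{normalized}) to the charts given by local inverses of $\phi$.
We obtain local CR frames of $\phi^*L$ with $|e|^2 \phi^* d\sigma = d\sigma_0$.
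A CR function of modulus one is locally constant and $W$ is simply connected.
Hence these frames can be glued after multiplication by constants of modulus one.
By Lemma \ref{cauchy}, the series $S_{\phi}$ converges on $V \times V$.
Equation (\ref{MA}) holds on the diagonal near $W$ by (\ref{normalized}), and therefore everywhere.
\end{proof}

The next proposition says that two polar divisors of a solution of (\ref{MA}) cannot meet.

\begin{prop}
\label{two_poles}
Let $n \ge 2$ and $k \ge 2$.
Let $A_1 = I, A_2, \ldots, A_k \in U(n,1)$ be pairwise non-proportional.
Let $(x^0,y^0)$ be a point such that $x^0$ and $A_2x^0$ are linearly independent and $y^0x^0 = y^0A_2x^0 = 0$.
If $R$ is holomorphic near $(x^0,y^0)$, then
$$
K(x,y) := \sum_{j=1}^k (yA_jx)^{-n} + R(x,y)
$$
does not satisfy $($\ref{MA}$)$ near $(x^0,y^0)$.
\end{prop}

\begin{proof}
Suppose that $K$ satisfies (\ref{MA}).
Put $\gamma := A_2$, $\rho := yx$ and $\tau := y\gamma x / yx$.
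Let $\Gamma$ be the set of $(x,y)$ such that $x$ and $\gamma x$ are linearly independent and $yx = y\gamma x = 0$.
This is an irreducible smooth variety, and $yx$ and $y\gamma x$ have independent differentials along it.

We move $(x^0,y^0)$ to a general nearby point of $\Gamma$.
Each term for which $yA_jx$ does not vanish identically on $\Gamma$ can then be absorbed into $R$.
For the remaining terms, $A_jx \in \C x + \C\gamma x$ for general $x$.
So $A_j = a_j I + b_j \gamma$ by Lemma \ref{pencil}, and
$$
K = \rho^{-n} f(\tau) + R, \qquad f(\tau) := \sum_j (a_j + b_j \tau)^{-n}.
$$
The term with $j=1$ equals one.
The other terms have $b_j \neq 0$, and their poles are distinct.
Thus $f$ is nonconstant, every pole of $f$ has order $n$, and $f = 1 + O(\tau^{-n})$ at infinity.
Put
$$
\varphi := f^{-1/n}, \qquad \kappa := \tau - \frac{\varphi}{\varphi'} = \tau + \frac{nf}{f'}.
$$
The rational function $\kappa$ has a pole of order at least $n+1$ at infinity.
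In particular,
\begin{equation}
\label{degree}
\deg \kappa \ge n+1.
\end{equation}
Note also that $\varphi''/\varphi' = \kappa'/(\tau - \kappa)$.

We fix a general value of $\tau$ and let $(x,y)$ tend to a point of $\Gamma$ near $(x^0,y^0)$, so that $\rho \to 0$.
We can write
$$
U = \rho\, \varphi(\tau) + \rho^{n+1} \Psi(\tau,x,y)
$$
with $\Psi$ holomorphic.
Put $P := \varphi' \cdot (\gamma - \kappa)$, $v := (\gamma - \tau)x$ and $\eta := y(\gamma - \tau)$.
The gradient of $\rho\varphi(\tau)$ in $y$ is $Px$, and the gradient of $\tau$ in $x$ is $\eta/\rho$.
Hence the matrix in (\ref{MA}) is
$$
H = P + E + \frac{\varphi''}{\rho}\, v \eta,
$$
where $E$ comes from $\rho^{n+1}\Psi$.
We have $E = E_1 + O(\rho^n)$, where $E_1 = O(\rho^{n-1})$ has image in $\C x + \C\gamma x$.
Since $P$ is invertible and $v\eta$ has rank at most one,
\begin{equation}
\label{det_formula}
\det H = \det(P+E) \left( 1 + \frac{\varphi''}{\rho}\, \eta (P+E)^{-1} v \right).
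\end{equation}

\begin{claim}
\label{quadratic}
The minimal polynomial $m$ of $\gamma$ has degree two.
\end{claim}

\begin{proof}[Proof of Claim \ref{quadratic}]
The determinant (\ref{det_formula}) is bounded as $\rho \to 0$, and $\varphi'' \neq 0$.
Hence $\eta P^{-1} v = 0$ at the limit point.
On $\Gamma$, we have
$$
y (\gamma - \tau)^2 (\gamma - \kappa)^{-1} x = (\kappa - \tau)^2\, y (\gamma - \kappa)^{-1} x.
$$
So $y(\gamma - \kappa)^{-1}x = 0$ on $\Gamma$ for infinitely many values of $\kappa$.
Expanding at $\kappa = \infty$, we get $y \gamma^2 x = 0$ on $\Gamma$.
This means that $\gamma^2 x \in \C x + \C \gamma x$ for general $x$.
The claim follows, because the annihilator of a general vector is generated by $m$.
\end{proof}

By Claim \ref{quadratic}, $y\, g(\gamma)\, x = O(\rho)$ for every polynomial $g$.
Hence $\eta P^{-1} E_1 = O(\rho^n)$, and
$$
\eta (P+E)^{-1} v = \eta P^{-1} v + O(\rho^2).
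$$
To compute the main term, write
$$
\frac{(T-\tau)^2}{T - \kappa} = \ell(T) + \frac{(\kappa - \tau)^2}{m(\kappa)} \cdot \frac{m(T)}{T - \kappa},
$$
where $\ell$ is a polynomial in $T$ of degree at most one.
Substituting $T = \gamma$ and $T = \tau$, we obtain
$$
\varphi'\, \eta P^{-1} v = y\, \ell(\gamma)\, x = \rho\, \ell(\tau) = \rho\, (\kappa - \tau) \frac{m(\tau)}{m(\kappa)}.
$$
Put $q(T) := \det(\gamma - T)/m(T)$.
This is a polynomial of degree $n-1 \ge 1$.
The limit of (\ref{det_formula}) is
$$
(\varphi')^{n+1} q(\kappa) \bigl( m(\kappa) - \kappa' m(\tau) \bigr).
$$
Since $(\varphi')^{-n} = f \cdot (-nf/f')^n$, Equation (\ref{MA}) gives the identity of rational functions
\begin{equation}
\label{ODE}
q(\kappa)^n \bigl( m(\kappa) - \kappa' m(\tau) \bigr)^n = \left( f \cdot \left( \frac{-nf}{f'} \right)^n \right)^{n+1}.
\end{equation}

Let $\lambda$ be a root of $q$, and suppose that $\kappa(\tau_0) = \lambda$.
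Then $\tau_0 \neq \infty$, and the left-hand side of (\ref{ODE}) vanishes at $\tau_0$.
Since the poles of $f$ have order $n$, the right-hand side vanishes in $\C$ only at zeros of $f$.
So $\tau_0$ is a zero of $f$, say of order $d$.
It follows that $\kappa(\tau_0) = \tau_0$ and $\kappa'(\tau_0) = 1 + n/d \neq 0$.
Thus $\kappa$ takes the value $\lambda$ only at $\tau_0 = \lambda$, with multiplicity one.
This contradicts (\ref{degree}).
\end{proof}

To apply Proposition \ref{two_poles}, we need two points of a cap which have the same image in $M$ and span a complex line that stays in the cap.
We find them by rescaling at the edge of a maximal cap.
Maximal balls of a developing map were used in conformal geometry by Kulkarni and Pinkall \cite{KP94}.

\begin{prop}
\label{chain}
Let $M$ be a compact connected spherical CR manifold of dimension $2n-1 \ge 3$ whose universal cover is not CR equivalent to $\mS$.
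Then there are $t \in (0,1)$, a CR local diffeomorphism $\phi : W_t \to M$, and distinct points $p, p' \in W_t$ with the following properties:
\begin{enumerate}
\item $\phi(p) = \phi(p')$.
\item If $\ell$ is the complex line through $p$ and $p'$, then $\re \zeta_1 > t$ on $\ell \cap \overline{\B}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose the cap.

\begin{claim}
\label{maximal_cap}
There are $t \in (0,1)$, a CR local diffeomorphism $\phi : W_t \to M$, and a point $\xi \in \partial W_t$ with $|\xi_1| < 1$ such that $\phi$ has no continuous extension to $\xi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{maximal_cap}]
Pull back the round metric to the universal cover $\widetilde{M}$ by the developing map.
This metric is incomplete, since otherwise the developing map would be a covering and hence a diffeomorphism.
Let $\varrho(o)$ be the radius of the largest open ball in $T_o\widetilde{M}$ centered at zero on which $\exp_o$ is defined.
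By the Hopf-Rinow theorem, it is also the supremum of the radii of compact metric balls centered at $o$.
So $\varrho$ is positive and $1$-Lipschitz.

For each $o$, there is a unit vector $v$ whose geodesic is not defined at time $\varrho(o)$.
Then $\varrho(\exp_o sv) = \varrho(o) - s$.
In particular, the open set $\{\varrho < \pi/2\}$ is nonempty, and $\nabla \varrho(o) = -v$ wherever $\varrho$ is differentiable.

Suppose that $v$ is tangent to the Hopf fiber for almost every $o$ in this open set.
Then every vector field in the contact distribution annihilates $\varrho$ there in the sense of distributions, and so do their brackets.
Hence $\nabla\varrho = 0$, which is a contradiction.
We can therefore choose $o$ and $v$ such that $\varrho(o) < \pi/2$ and $v$ is not tangent to the Hopf fiber.

After a unitary transformation, $o$ develops to $(1,0,\ldots,0)$.
Put $t := \cos \varrho(o)$.
The exponential map lifts $W_t$ to $\widetilde{M}$, and we let $\phi$ be the projection of this lift to $M$.
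Let $\xi$ be the point at time $\varrho(o)$ on the geodesic of $\mS$ with initial vector $v$.
Then $|\xi_1|<1$.
If $\phi$ extended continuously to $\xi$, the geodesic in $\widetilde{M}$ would extend to time $\varrho(o)$.
\end{proof}

For distinct $p, p' \in \mS$, let $c$ be the point nearest to the origin on the complex line through them.
This line meets $\overline{\B}$ in the disc $\{ c + \lambda (p-c) \mid |\lambda| \le 1\}$.
Put $\Theta(p,p') := c_1 - p_1$.
If $\Theta(p,p')$ is a positive real number, then $\re \zeta_1 \ge \re p_1$ on the disc.
So it suffices to find distinct $p,p' \in W_t$ with $\phi(p) = \phi(p')$ and $\Theta(p,p') > 0$.

Let $\nu$ be the unit vector in the direction of $(1,0,\ldots,0) - \overline{\xi_1}\xi$.
Then $\langle \nu, \xi \rangle = 0$ and $\nu_1 > 0$.
Put $\beta(s,\theta) := \xi \cos s + e^{\sqrt{-1}\theta} \nu \sin s$.
A direct computation gives
$$
2\Theta\bigl(\xi, \beta(s,\theta)\bigr) = e^{\sqrt{-1}\theta} \nu_1 \sin s - \xi_1 (1 - \cos s).
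$$
Hence there are $s_0>0$ and a continuous function $\theta(s) = O(s)$ on $(0,s_0]$ such that, at $\theta = \theta(s)$,
\begin{equation}
\label{crossing}
\Theta\bigl(\xi, \beta(s,\theta)\bigr) > 0, \qquad \frac{\partial}{\partial\theta} \im \Theta\bigl(\xi, \beta(s,\theta)\bigr) > 0.
\end{equation}
We write $\beta(s) := \beta(s,\theta(s))$.
For $s_0$ small, this curve lies in $W_t$ and tends to $\xi$ as $s \to 0$.

Since $M$ is compact, there is a sequence $s_l \to 0$ such that $\phi(\beta(s_l))$ converges.
Let $\psi : O \to M$ be a CR open embedding of a connected open set $O \subset \mS$ such that the limit is $\psi(b)$ with $b \in O$.
For large $l$, there is $g_l \in PU(n,1)$ such that
\begin{equation}
\label{local_form}
\phi = \psi \circ g_l^{-1}
\end{equation}
near $\beta(s_l)$.
The points $b_l := g_l^{-1}(\beta(s_l))$ tend to $b$.
By analyticity, (\ref{local_form}) holds on the component of $W_t \cap g_l(O)$ which contains $\beta(s_l)$.

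\begin{claim}
\label{koebe}
After passing to a subsequence, there is a connected open neighborhood $O' \subset O$ of $b$ such that $g_l(O') \subset W_t$ and $g_l \to \xi$ uniformly on $O'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{koebe}]
On $\mS \setminus \{-\xi\}$, we use the Heisenberg coordinates
$$
Z := \frac{\zeta - \langle \zeta,\xi\rangle \xi}{1 + \langle \zeta,\xi\rangle}, \qquad T := \frac{1 - \langle \zeta,\xi\rangle}{1 + \langle \zeta,\xi\rangle}.
$$
Let $\delta_l \in PU(n,1)$ be the dilation $(Z,T) \mapsto (\varepsilon_l Z, \varepsilon_l^2 T)$ with $\varepsilon_l := \tan (s_l/2)$.
Near $\xi$, we have
$$
\re \zeta_1 - t = 2\nu_1 \re \langle Z, \nu \rangle + O(|T|).
$$
Put $W_{\infty} := \{ \re \langle Z,\nu\rangle > 0\}$, which contains $\nu$.
If $Q \subset W_{\infty}$ is compact, then $\delta_l(Q) \subset W_t$ for large $l$, and $\delta_l(Q)$ shrinks to $\xi$.

Put $f_l := \delta_l^{-1} g_l$.
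Then $f_l(b_l) = \beta(\pi/2, \theta(s_l)) \to \nu$.
We may assume that $\{f_l\}$ converges or satisfies (\ref{north_south}).
If it converges, or if $p^- \neq b$, then a small neighborhood $O'$ of $b$ is mapped by $f_l$ into a fixed compact subset of $W_{\infty}$ for all large $l$.
The claim holds in these cases.

It remains to exclude the case $p^- = b$.
In this case, $f_l(O)$ contains any given compact subset of $\mS \setminus \{p^+\}$ for large $l$.
We show that, for some $l$,
\begin{equation}
\label{extension}
\xi \in g_l(O), \text{ and (\ref{local_form}) holds near $\beta(s)$ for arbitrarily small $s$}.
\end{equation}
The intersection of $W_t$ with a small cap centered at $\xi$ is connected.
So (\ref{extension}) implies that $\phi$ extends continuously to $\xi$, contrary to Claim \ref{maximal_cap}.

The arcs $\delta_l^{-1}\beta((0,s_l])$ and $\delta_l^{-1}\beta([s_l,s_0])$ accumulate only in
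$$
I_1 := \{\beta(s,0) \mid 0 \le s \le \pi/2\} \quad \text{and} \quad I_2 := \{\beta(s,0) \mid \pi/2 \le s \le \pi\},
$$
respectively, and $I_1 \cap I_2 = \{\nu\}$.

If $p^+ \notin I_1$, then $g_l(O)$ contains $\xi$ and $\beta((0,s_l])$ for large $l$.
This gives (\ref{extension}).

If $p^+ \notin I_2$, then (\ref{local_form}) holds near $\beta(s_0)$ for all large $l$.
Since $\psi$ is injective, $g_l$ is then independent of $l$.
It maps $b$ to $\lim \beta(s_l) = \xi$, and (\ref{extension}) follows again.

Finally, let $p^+ = \nu$.
Take a small cap $N$ centered at $\nu$ with $\overline{N} \subset W_{\infty}$.
For large $l$, the connected open set $f_l(O)$ contains $\mS \setminus N$ and the point $f_l(b_l) \in N$.
So there is a path in $f_l(O) \cap \overline{N}$ from $f_l(b_l)$ to $\partial N$.
Take the union of this path, the connected set $\partial N$, and the part of $\delta_l^{-1}\beta((0,s_l])$ between $\xi$ and the first point where this arc meets $\overline{N}$.
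It is a connected subset of $f_l(O) \cap \delta_l^{-1}(W_t)$.
Hence (\ref{extension}) holds in this case as well.
\end{proof}

By Claim \ref{koebe}, we have $\phi \circ g_l = \psi$ on $O'$ for all large $l$.
Fix one such index $k$ with $b_k \in O'$.
Let $\theta$ vary in a small closed interval around $\theta(s_k)$, so that $p'(\theta) := \beta(s_k,\theta)$ lies in $g_k(O')$.
Put
$$
p_l(\theta) := g_l g_k^{-1}\bigl(p'(\theta)\bigr) \in W_t.
$$
Then $\phi(p_l(\theta)) = \phi(p'(\theta))$, and $p_l(\theta) \to \xi$ uniformly in $\theta$.
For large $l$, the two points are distinct.
By (\ref{crossing}), the real part of $\Theta(p_l(\theta), p'(\theta))$ is then positive, and its imaginary part has opposite signs at the two ends of the interval.
The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (2) holds, then $S = (1-|z|^2)^{-n}$ in the chart and the frame given by $\phi$ and $e$.
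So (1) holds.

Assume (1).
By Proposition \ref{spherical}, $M$ is spherical.
Let $\phi : W \to M$ and $e$ be as in Proposition \ref{spherical} (2).
For a function $g$ with compact support in $W$, define a section of $L|_M$ by
$$
(\phi_* g)(o) := \sum_{\phi(\zeta) = o} g(\zeta) e(\zeta).
$$
Since $|e|^2 \phi^* d\sigma = d\sigma_0$, we have
\begin{equation}
\label{adjoint}
(F, \phi_* g)_{L^2(M,L)} = \int_W (\phi^* F/e)\, \overline{g} \, d\sigma_0.
\end{equation}

Suppose that $A \in U(n,1)$ satisfies $\phi \circ A = \phi$ on a connected open set.
Write $x = {}^t(1,\zeta)$ and $Ax = j_A(\zeta)\, {}^t(1, A\zeta)$.
Then $A^* d\sigma_0 = |j_A|^{-2n} d\sigma_0$.
So the CR frames $e \circ A$ and $j_A^{-n} e$ differ by a constant of modulus one.
Multiplying the matrix $A$ by a scalar of modulus one, we may assume that they are equal.
With $y = (1,-\overline{z})$, this gives
\begin{equation}
\label{transformation}
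s_z(A\zeta)\, e(A\zeta) = (yAx)^{-n} e(\zeta).
\end{equation}
All matrices below are normalized in this way.

\begin{claim}
\label{covered}
The universal cover of $M$ is CR equivalent to $\mS$.
\end{claim}

\begin{proof}[Proof of Claim \ref{covered}]
Suppose not.
Take $\phi : W_t \to M$, $p$, $p'$ and $\ell$ as in Proposition \ref{chain}.
Choose $t' > t$ such that $\re \zeta_1 > t'$ on $\ell \cap \overline{\B}$.
Let $\chi$, $\mathcal{C}$, $\mathcal{D}$ and $k_z$ be as in (\ref{domain_D}) and Lemma \ref{cauchy}.

The line $\ell$ is disjoint from the compact convex set $\mathcal{C}$, which contains the origin.
By the Hahn-Banach theorem, there is $z^0 \in \C^n$ such that $\langle \cdot, z^0\rangle$ equals one on $\ell$ and omits the value one on $\mathcal{C}$.
By convexity, it omits the whole ray $[1,\infty)$ on $\mathcal{C}$.
Since $|z^0| \ge 1$, the unit vector $z^0/|z^0|$ does not belong to $\mathcal{C}$.
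It follows that the segment from $z^0/|z^0|$ to $z^0$ lies in $\mathcal{D}$.
Let $\mathcal{D}' \Subset \mathcal{D}$ be a convex open neighborhood of this segment.
It meets $\B$.

For $z \in \mathcal{D} \cap \B$, let $\Sigma_z \in H^2$ be the element that represents the functional $F \mapsto (\phi^*F/e)(z)$.
The holomorphic extension of $\phi^*\Sigma_z/e$ is $S_{\phi}(\cdot, z)$.
By (\ref{cauchy_formula}), (\ref{adjoint}) and (\ref{kohn}),
\begin{equation}
\label{decomposition}
\Sigma_z = \Pi \phi_*(\chi s_z + \overline{k_z}) = \phi_*(\chi s_z) + E_z,
\end{equation}
where
$$
E_z := \Pi \phi_* \overline{k_z} - G \phi_*( s_z \dbar_b \chi).
$$
Here $\phi_*$ is extended to forms by the same sum over sheets.
The support of $d\chi$ lies in $\mathcal{C}$, where $s_z$ has no pole for $z \in \mathcal{D}$.
Hence $z \mapsto E_z \in L^2(M,L)$ is antiholomorphic on all of $\mathcal{D}$.

Let $p_1 = p$, $p_2 = p'$, $p_3, \ldots, p_d$ be the points of $\supp \chi$ that lie over $\phi(p)$.
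We number them so that $p_j \notin \mathcal{C}$ exactly when $j \le k$.
Then $k \ge 2$.
There are $A_j \in U(n,1)$ with $A_1 = I$ such that $A_j p = p_j$ and $\phi \circ A_j = \phi$ near $p$.
They are pairwise non-proportional.
Take a cap $W'$ centered at $p$, with filling $V' \subset V_t$, which is so small that the following hold for $\zeta \in \overline{W'}$:
\begin{itemize}
\item the points $A_j\zeta$ are distinct, and they include every point of $\supp\chi$ over $\phi(\zeta)$;
\item $\chi(A_j \zeta) = 1$ for $j \le k$;
\item $\langle A_j \zeta, z \rangle \neq 1$ for $j > k$ and $z \in \overline{\mathcal{D}'}$.
\end{itemize}
By (\ref{transformation}) and (\ref{decomposition}), we have
\begin{equation}
\label{continuation}
S_{\phi}(\zeta,z) = \sum_{j=1}^{k} (yA_jx)^{-n} + R_z(\zeta)
\end{equation}
for $\zeta \in W'$ and $z \in \mathcal{D}' \cap \B$, where
$$
R_z := \sum_{j>k} (\chi \circ A_j)\, (yA_jx)^{-n} + \phi^*E_z/e.
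$$

The map $z \mapsto R_z \in L^2(W')$ is antiholomorphic on $\mathcal{D}'$.
By (\ref{continuation}), $R_z$ is a CR function for $z \in \mathcal{D}' \cap \B$.
The CR functions form a closed subspace of $L^2(W')$, so the same is true for all $z \in \mathcal{D}'$.
By Lemma \ref{cauchy}, $R$ extends to a function on $V' \times \mathcal{D}'$ which is holomorphic in $(w,\overline{z})$.
Thus (\ref{continuation}) continues $S_{\phi}$ meromorphically to the connected set $V' \times \mathcal{D}'$.
By Proposition \ref{spherical} (2), the continuation satisfies (\ref{MA}).

Since $\langle p, z^0\rangle = \langle p', z^0 \rangle = 1$ and $p \neq p'$, the vectors $p$ and $p'$ are linearly independent.
Hence, for $w \in V'$ close to $p$, there is $z \in \mathcal{D}'$ close to $z^0$ with
$$
\langle w, z \rangle = \langle A_2 w, z \rangle = 1.
$$
At the corresponding point $(x,y)$, we have $yx = yA_2x = 0$, and $x$ and $A_2x$ are linearly independent.
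This contradicts Proposition \ref{two_poles}.
\end{proof}

Let $\phi : \mS \to M$ be the universal covering, and let $A_1 = I, \ldots, A_k \in U(n,1)$ represent its deck transformations.
For $z \in \B$, the section $\phi_* s_z$ is CR.
By (\ref{adjoint}) and the Cauchy formula of the ball, it represents the functional $F \mapsto (\phi^*F/e)(z)$.
Hence (\ref{transformation}) gives
$$
S_{\phi} = \sum_{j=1}^k (yA_jx)^{-n}.
$$
This rational function satisfies (\ref{MA}) identically.
By Proposition \ref{two_poles}, we have $k=1$.
Therefore $\phi$ is a diffeomorphism, and (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stein}]
The boundary $\partial\Omega$ is connected, because a connected normal Stein space of dimension at least two has one end.
Take a resolution of a neighborhood of $\overline{\Omega}$ which is an isomorphism near $\partial\Omega$ and on which the pull-back of $L$ modulo torsion is invertible.
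By Theorem \ref{main}, $\partial\Omega$ is CR equivalent to $\mS$.
The equivalence extends to a biholomorphism between the complements of compact sets in $\Omega$ and in $\B$.
By Hartogs' theorem for normal Stein spaces, it induces an isomorphism $\mO(\Omega) \cong \mO(\B)$ of Fr\'echet algebras.
Since both spaces are Stein, they are biholomorphic.
\end{proof}

\section{Examples}

In both examples, a compact group acts transitively on $M$ and preserves all the data.
We normalize $d\sigma$ to have total mass one.
For an invariant subspace of $H^2$ of dimension $d$ with orthonormal basis $\{F_j\}$, the function $\sum |F_j|^2$ is then equal to $d$ on $M$.

\subsection{Quadric cones}
\label{quadric}

We verify the nonvanishing that was used in the proof of Proposition \ref{spherical}.

\begin{lem}
For $n \ge 3$, the constant $c_n$ in Theorem \ref{invariant} is not zero.
\end{lem}

\begin{proof}
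Let $Q := \{ z \in \C^{n+1} \mid \sum z_j^2 = 0\}$ and $x := |z|^2$.
Let $M := Q \cap \{x=1\}$, and let $L$ be trivial.
The group $SO(n+1)$ acts transitively on $M$.
Hence the Szeg\H{o} kernel of the invariant measure is the Hilbert series of $Q$:
$$
S = \frac{1+x}{(1-x)^n}.
$$

The smooth locus of $Q$ has a nowhere vanishing $SO(n+1)$-invariant holomorphic $n$-form $\Phi$, which is homogeneous of degree $n-1$.
Put $\theta := (n-1)/n$ and $\psi := x^{\theta}$.
By invariance and homogeneity, $(\sqrt{-1}\partial\dbar\psi)^n$ is a constant multiple of $\Phi \wedge \overline{\Phi}$.
Euler's identity gives $\psi^{i \bar j}\psi_i \psi_{\bar j} = \psi$, and hence $J(1-\psi) = \det(\psi_{i \bar j})$.
Thus $r := 1 - \psi$ satisfies $J(r) = 1$ in charts whose coordinate volume form is a suitable constant multiple of $\Phi$.
In these charts, $d\sigma_F$ is a constant multiple of the invariant measure.

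Write $x = e^{-2s}$, so that $r = 2\theta s + O(s^2)$.
Up to a constant factor, $S r^n$ equals
$$
\cosh s \left( \frac{\sinh \theta s}{\theta \sinh s} \right)^n = 1 + \frac{n+1}{6n} s^2 + O(s^4).
$$
The coefficient of $r^2$ is not zero, so $c_n \neq 0$.
\end{proof}

\subsection{Ball bundles over the projective line}
\label{ball_bundle}

Put $q := n-1$ and $a := kq - 1$.
The assumption $(n,k) \neq (2,1)$ means that $a > 0$.
Let $X$ be the total space of $\mO_{\mP^1}(-k)^{\oplus q}$.
We use an affine coordinate $z$ on $\mP^1$ and fiber coordinates $w \in \C^q$, and put
$$
x := (1+|z|^2)^k |w|^2, \qquad \Omega := \{ x < 1\}, \qquad M := \{x=1\}.
$$
The group $SU(2) \times U(q)$ acts transitively on $M$.
Let $L$ be the pull-back of $\mO_{\mP^1}(a)$ with the Fubini-Study metric.
The metrics below are instances of Calabi's ansatz (see \cite{HS02}); our observation is that they are Szeg\H{o} metrics.

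\begin{proof}[Proof of Proposition \ref{cscK}]
The sections of degree $m$ in $w$ form the space $H^0(\mP^1, \mO_{\mP^1}(a+km)) \otimes \mathrm{Sym}^m \C^q$.
Its dimension is
$$
k(m+q) \binom{m+q-1}{q-1} = kq \binom{m+q}{q}.
$$
There are no CR sections of negative degree.
For $q \ge 2$ this follows from Hartogs' theorem on the fibers, and for $q=1$ it follows from $a-k<0$.
Summing over $m \ge 0$, we obtain
$$
S = kq\, \frac{(1+|z|^2)^a}{(1-x)^n}.
$$

Put $\mu := nx/(1-x)$ and $h := a + k\mu$, and let $g$ be the matrix of $\omega$.
In the horizontal direction, $\omega$ is $h$ times the Fubini-Study form.
On the fibers, its determinant is $n^q (1+|z|^2)^{kq}(1-x)^{-n}$.
Hence
$$
\log \det g = \log S - \log(1+|z|^2) + \log h + \text{constant}.
$$
Let $\Delta := g^{i \bar j} \partial_i \partial_{\bar j}$.
Then $\Delta \log S = n$ and $\Delta \log (1+|z|^2) = 1/h$.
Since $x\, d\mu/dx = \mu(1+\mu/n)$, a function $F$ of $\mu$ satisfies
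$$
\Delta F = \frac{1}{h \mu^{q-1}} \frac{d}{d\mu} \left( h \mu^{q} \Bigl(1 + \frac{\mu}{n}\Bigr) \frac{dF}{d\mu} \right).
$$
In particular,
$$
\Delta \log h = \frac{k(q+\mu)}{h} = 1 + \frac{1}{h}.
$$
Therefore the scalar curvature is
$$
-\Delta \log \det g = -n + \frac{1}{h} - \Bigl(1 + \frac{1}{h}\Bigr) = -(n+1).
$$

If $n=2$, then $M$ is a lens space whose fundamental group has order $k \ge 2$.
If $n \ge 3$, then $M$ is an $S^{2n-3}$-bundle over $\mP^1$, so it is simply connected and $b_2(M) = 1$.
In both cases $M$ is not diffeomorphic to $\mS$, and $\omega$ is not Einstein by Theorem \ref{main}.
Finally, the developing map of a compact simply connected spherical CR manifold is a diffeomorphism onto $\mS$.
Hence $M$ is not spherical when $n \ge 3$.
\end{proof}

\begin{rem}
In these examples, $L|_M$ is not trivial.
We do not know whether constant scalar curvature characterizes the sphere when $L$ is trivial and the measure is arbitrary.
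\end{rem}

\end{document}
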